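\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmp}[1]{\mathbb{G}_m^{\wedge #1}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\HZ}{\mathrm{H}\Z}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\vcd}{\mathrm{vcd}}
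\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ul}{\underline}

\title{The $\eta$-periodic motivic sphere via cell structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Hopkins proved that, over a field of characteristic $\ne 2$, the $2$-local $\eta$-periodic motivic sphere is the fiber of a map between two shifts of connective Witt theory.
We give a short proof.
The Hurewicz theorem provides a $2$-adic cell structure on very effective hermitian $K$-theory, and this reduces the problem to algebraically closed fields.
There we compare an upper bound coming from the operation $\Sq^2$ with a lower bound coming from quaternionic projective spaces.
The argument involves no cobordism spectra, $\eta$-completions or spectral sequences.
\end{abstract}

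\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\eta$-periodic sphere}
Fix a field $k$ of characteristic $\ne 2$.
In the motivic stable homotopy category $\SH(k)$, the projection $\mathbb A^2 \setminus 0 \to \mathbb P^1$ gives rise to the Hopf map $\eta: \Gm \to \1$.
It is not nilpotent: Morel showed that $\pi_0 \1[\eta^{-1}]$ is the Witt ring $\W(k)$.
A first approximation to $\1[\eta^{-1}]$ is connective Witt theory
\[ \kw = \KO[\eta^{-1}]_{\ge 0}, \qquad \pi_* \kw = \W(k)[\beta], \quad |\beta| = 4. \]
Bachmann and Hopkins discovered that, $2$-locally, two copies of $\kw$ suffice to describe the sphere.

\subsection{Main result}
We give a new proof of their theorem \cite[Theorem 1.1]{BH}.

\begin{theorem}[see Lemma \ref{lem:phi} and Theorem \ref{thm:main}] \label{thm:intro}
Let $k$ be any field of characteristic $\ne 2$, and let $\psi^3$ be the third Adams operation on $\kw_{(2)}$.
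Up to homotopy there is exactly one map $\varphi: \kw_{(2)} \to \Sigma^4 \kw_{(2)}$ with $\beta\varphi = \psi^3 - 1$.
Together with the unit map, it forms a fiber sequence
\[ \1[\eta^{-1}]_{(2)} \to \kw_{(2)} \xrightarrow{\varphi} \Sigma^4 \kw_{(2)}. \]
\end{theorem}

Apart from the construction of $\psi^3$, for which one may quote Fasel--Haution \cite{FH}, the proof in \cite{BH} has three main components.
\begin{enumerate}
\item The $\kw$-homology of symplectic and special linear cobordism, with its Adams action \cite[\S4]{BH}.
\item An $\eta$-completeness theorem, deduced from a convergence theorem for the slice tower \cite[\S5]{BH}.
\item The $2$-complete Witt homology of $\kw$ over all fields of finite virtual $2$-cohomological dimension \cite[\S6]{BH}.
This uses the effectivity of a shift of Witt $K$-theory, an $\eta$-Bockstein spectral sequence, and an analysis of its convergence.
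\end{enumerate}
We replace (1) by a calculation in a truncated polynomial ring, (2) by a lemma about the lowest homotopy sheaf, and (3) by an inequality between ranks of matrices over $\F_2$.
What makes this possible is a change of order.
In \cite[\S8]{BH}, cellularity of $\kw$ is a consequence of the main theorem.
We prove it first, modulo $2$, and after that every homology calculation can be made over an algebraically closed field.

\subsection{Proof sketch}
Rationally the theorem follows from \cite{ALP}, so the issue is to prove it modulo $2$.
We may take $k$ to be a prime field.
The mod $2$ motivic homology of very effective hermitian $K$-theory $\ko$ is free.
As in topology, we lift a basis through the Hurewicz map, one degree at a time, and obtain a cell structure on $\ko^\wedge_2$.
Hence $\kw/2 \simeq \ko[\eta^{-1}]/2$ is cellular.
Nakayama's lemma for $\W(k)$ now allows us to pass to the algebraic closure of $k$.

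There, consider the homology theory $h_*(X) = \pi_*(\HW \wedge X)$, where $\HW = \1[\eta^{-1}]_{\le 0}$.
It takes values in $\F_2$-vector spaces.
The attaching maps which contribute to the cellular complex for $h_*(\kw)$ are powers of $\eta$, and $\Sq^2$ detects the first power.
So $h_*(\kw)$ is no larger than the $\Sq^2$-homology of $\ko$ modulo $\tau$, which has one class in each degree $0, 4, 8, \dots$.
On the other hand the Borel class $b \in \kw^2(\HP^{2n+1})$ satisfies $\varphi^n(b) = b^{2n+1}$, which shows that $\varphi^n: h_{4n}(\kw) \to h_0(\kw)$ is nonzero.
It follows that $\varphi: h_{4n}(\kw) \to h_{4n-4}(\kw)$ is an isomorphism for all $n > 0$, so that the fiber of $\varphi$ has the homology of the sphere.

\subsection{Earlier work}
Before \cite{BH}, the homotopy groups of $\1[\eta^{-1}]$ or its completion had been computed over $\mathbb C$ \cite{GI15,AM}, over $\mathbb R$ \cite{GI16}, over $\Q$ \cite{Wil}, and over a large class of nonreal fields \cite{OR}.
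The theorem was later extended to more general bases \cite{Bac22}.
We use none of these results, and no result of \cite{BH}.

Several ideas are nevertheless taken from \cite{BH}: the construction of $\varphi$, testing the fiber sequence on $\HW$-homology, and detecting $\varphi^n$ over a field with Witt ring $\F_2$ through the action of $\psi^3$ on the Borel class.
The Koszul complex of \S\ref{subsec:sq2} also occurs in their Bockstein spectral sequence.
Lemma \ref{lem:connectivity} is essentially due to Bachmann and Bondarko \cite[Theorem 16 and Lemma 19]{Bac18}, \cite{Bon}, and rests on a theorem of Levine \cite{Lev}.
The cohomology of $\ko$ was found in \cite{IS,ARO}; we rederive the part that we need.
Minimal cell structures are a classical device, and motivic cell structures of finite type play a central role in \cite{HKO}.
For the relation between Witt cohomology, cellular complexes and $\Sq^2$, see \cite{Zib,MS,FY}.
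Our contribution is Theorem \ref{thm:cells} and its use in proving Theorem \ref{thm:intro}.

\subsection{Organization}
The standard results that we quote are collected in \S\ref{sec:prelim}, or stated where they are needed.
In \S\ref{sec:adams} we construct $\varphi$ and prove the lower bound.
In \S\ref{sec:cells} we construct cell structures, and in \S\ref{sec:homology} we apply them to $\ko$.
Each of these three sections opens with a summary of its results.
The proof is completed in \S\ref{sec:main}.

\subsection{Conventions}
All fields have characteristic $\ne 2$.
We write $H = \HZ/2$ for the mod $2$ motivic cohomology spectrum, and $\vcd_2(k)$ for the $2$-cohomological dimension of $k(\sqrt{-1})$.
We say that the sphere $S^{n+q,q} = S^n \wedge \Gmp{q}$ has \emph{degree} $n$ and \emph{weight} $q$, and use the same words for homology and cohomology classes.
Classes in $\eta$-periodic theories are moved to weight $0$ using $\eta$.
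A spectrum is \emph{cellular} if it lies in the localizing subcategory generated by the spheres.

\section{Preliminaries and Recollections} \label{sec:prelim}

\subsection{The homotopy $t$-structure}
Let $\ul\pi_i(E)_j$ be the Nisnevich sheaf associated with $X \mapsto [\Sigma^i X_+, E \wedge \Gmp{j}]$, and $\pi_i(E)_j$ its value on $k$.
We omit $j$ when it is zero.
Call $E$ \emph{$n$-connective} if $\ul\pi_i(E)_* = 0$ for $i < n$.
This defines a non-degenerate $t$-structure, compatible with smash products and filtered colimits.
The homotopy sheaves are unramified, evaluation on a field is exact, and base change from a perfect field to any extension is $t$-exact \cite{Mor05}, \cite[\S2]{Hoy}.

The spectra $\1$ and $H$ are connective, with $\ul\pi_0(\1)_* = \ul K^{MW}_*$ and $\ul\pi_0(H)_* = \ul K^{MW}_*/(2,\eta)$ \cite{Mor04,Mor12}.
In particular $\HW = \1[\eta^{-1}]_{\le 0}$ is an $\mathcal E_\infty$-ring whose only homotopy sheaf is the Witt sheaf $\ul\W$.
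For $n$-connective $E$ we therefore have the Hurewicz isomorphisms
\begin{align}
\ul\pi_n(H \wedge E)_* &\simeq \ul\pi_n(E)_*/(2,\eta), \label{eq:hurewicz} \\
\ul\pi_n(\HW \wedge E)_* &\simeq \ul\pi_n(E)_* \quad \text{if $E$ is $\eta$-periodic.} \label{eq:hurewicz-W}
\end{align}
By the theorem of Ananyevskiy--Levine--Panin \cite{ALP},
\begin{equation} \label{eq:ALP}
\1[\eta^{-1}] \otimes \Q \simeq \HW \otimes \Q.
\end{equation}

\subsection{Witt rings}
Let $\I(k) \subset \W(k)$ be the fundamental ideal.
We identify it with the ideal of rank zero elements in $\GW(k)$.

\begin{lemma} \label{lem:witt}
If $\vcd_2(k) \le d$, then $\I(L)^{r(d+1)+1} \subset 2^r\, \I(L)$ for all $r \ge 0$ and all finite extensions $L/k$.
\end{lemma}
\begin{proof}
Put $L' = L(\sqrt{-1})$.
The Milnor conjecture \cite{Voe03b} gives $K^M_{d+1}(L')/2 = 0$, and hence $\I(L')^{d+1} = \I(L')^{d+2}$.
Since $\bigcap_m \I(L')^m = 0$, we get $\I(L')^{d+1} = 0$.
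The kernel of $\W(L) \to \W(L')$ is $2\W(L)$, so $\I(L)^{d+1} \subset 2\W(L)$, which implies the claim.
See \cite[Chapters VII and X]{Lam} for the facts about quadratic forms.
\end{proof}

\subsection{Witt homology}
Put $\Gamma(X) = \map(\1, \HW \wedge X)$.
This is a module over $\Gamma(\1) = \W(k)$, that is, an object of the derived category of $\W(k)$.
\emph{When $k$ is algebraically closed} we have $\W(k) = \F_2$, and we write
\[ h_*(X) = \pi_* \Gamma(X). \]

\begin{lemma} \label{lem:cellular}
Let $k$ be perfect and let $X \in \SH(k)$ be cellular.
\begin{enumerate}
\item If $\Gamma(X) = 0$, then $\HW \wedge X = 0$.
\item Base change induces an equivalence $\F_2 \otimes^{\mathbb L}_{\W(k)} \Gamma(X) \simeq \Gamma(X_{\bar k})$.
\item If $k = \bar k$, then $\HW^n(X) \simeq \Hom(h_n(X), \F_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Gm \wedge \HW \simeq \HW$, the module $\HW \wedge X$ lies in the localizing subcategory generated by $\HW$.
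This gives (1).
In (2) and (3) the natural comparison map is an isomorphism for spheres, and the class of $X$ for which this holds (in all degrees) is localizing.
\end{proof}

\subsection{$K$-theory spectra}
The ring spectra $\KO$ and $\KGL$ of hermitian and algebraic $K$-theory are stable under base change.
Their Bott elements $\beta \in \pi_{8,4}\KO$ and $v \in \pi_{2,1}\KGL$ are units, and the forgetful ring map sends $\beta$ to $v^4$.
The spectrum $\KW = \KO[\eta^{-1}]$ has homotopy sheaves $\ul\W[\beta^{\pm 1}]$ \cite{Hor,PW2}.
So $\kw = \KW_{\ge 0}$ has homotopy sheaves $\ul\W[\beta]$, the unit $\1[\eta^{-1}] \to \kw$ is an isomorphism on $\ul\pi_0$, and $\kw/\beta \simeq \HW$.

Recall that the \emph{very effective} spectra are those generated under colimits and extensions by suspension spectra of smooth schemes.
They are effective and connective.
Let $\ko$ and $\kgl$ be the very effective covers of $\KO$ and $\KGL$.
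The map $\ko \to \KO$ is an isomorphism on $\ul\pi_i(-)_j$ for $i \ge 0 \ge j$, and so
\[ \ko[\eta^{-1}] \simeq \kw. \]
Over a perfect field there are cofiber sequences \cite[Propositions 2.11 and 2.7]{ARO}
\begin{equation} \label{eq:cofibers}
\Sigma^{1,1}\ko \xrightarrow{\eta} \ko \to \kgl, \qquad
\Sigma^{2,1}\kgl \xrightarrow{v} \kgl \to \HZ, \qquad
\HZ \xrightarrow{2} \HZ \to H.
\end{equation}

\subsection{The Steenrod algebra} \label{subsec:steenrod}
We recall the following from \cite{Voe03a,Voe10,HKOst}.
The $H$-module $H \wedge H$ is free on the monomials in $\xi_1, \xi_2, \dots, \tau_0, \tau_1, \dots$ in which each $\tau_i$ occurs at most once.
Both $\xi_i$ and $\tau_i$ have weight $2^i - 1$; their degrees are $2^i - 1$ and $2^i$, respectively.

Now let $k$ be algebraically closed.
Then $H^{**} = \F_2[\tau]$, and the Steenrod operations are $\tau$-linear.
Write $\bar H(X) = H^{**}(X)/\tau$.
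This is a module over the Hopf algebra $A = \bar H(H)$, whose dual is
\[ A^\vee = \F_2[\xi_1, \xi_2, \dots] \otimes \Lambda(\tau_0, \tau_1, \dots), \]
with $\xi_0 = 1$ and
\begin{equation} \label{eq:coproduct}
\Delta \xi_n = \sum_{i=0}^n \xi_{n-i}^{2^i} \otimes \xi_i, \qquad
\Delta \tau_n = \tau_n \otimes 1 + \sum_{i=0}^n \xi_{n-i}^{2^i} \otimes \tau_i.
\end{equation}
The operations $\Sq^1, \Sq^2 \in A$ are dual to $\tau_0$ and $\xi_1$.
They are primitive, and both have degree $1$.
The operation $\Sq^2$ has weight $1$ and square zero in $A$.
We write $Q^n(X)$ for the degree $n$ part of the homology of $(\bar H(X), \Sq^2)$.

\section{The Adams operation} \label{sec:adams}

\subsection{Summary}
We use the operation $\psi^3: \KO[1/3] \to \KO[1/3]$ of Fasel--Haution \cite[\S5]{FH}, and only through the following properties.
\begin{enumerate}
\item[(A1)] It is a homotopy ring map, compatible with base change.
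\item[(A2)] The forgetful map intertwines it with Riou's operation $\psi^3$ on $\KGL[1/3]$ \cite{Riou}.
The latter is a ring map which induces the classical operation on $K_0$ and sends $v$ to $3v$.
\item[(A3)] In $\pi_4 \KW[1/3]$ we have $\psi^3(\beta) = 9\beta$.
\end{enumerate}
(In $\KO[1/3]$ one has $\psi^3(\beta) = \omega^2\beta$, where $\omega = 3(1 + 2\langle -1 \rangle)$ is the factor from \cite[Lemma 5.1.4]{FH}.
The Witt class of $\omega$ is $-3$.)
The operation constructed in \cite{BH} has the same three properties, so our proof applies equally to it.
Inverting $\eta$, localizing and truncating, we obtain a ring endomorphism $\psi^3$ of $\kw_{(2)}$.

\begin{lemma} \label{lem:phi}
Over any field, there is a unique homotopy class $\varphi: \kw_{(2)} \to \Sigma^4 \kw_{(2)}$ with $\beta\varphi = \psi^3 - 1$.
The unit map lifts, uniquely up to homotopy, to $u: \1[\eta^{-1}]_{(2)} \to \fib(\varphi)$.
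\end{lemma}

\begin{proposition} \label{prop:lower}
Let $k$ be algebraically closed, so that $\kw = \kw_{(2)}$.
For every $n \ge 0$ the map $\varphi^n: h_{4n}(\kw) \to h_0(\kw)$ is nonzero.
\end{proposition}

\subsection{Construction of $\varphi$}
\begin{proof}[Proof of Lemma \ref{lem:phi}]
The cofiber of $\beta$ is $\HW_{(2)}$, which lies in the heart.
Hence $[\kw_{(2)}, \Sigma^{-1}\HW_{(2)}] = 0$, and a map $\kw_{(2)} \to \HW_{(2)}$ is determined by its effect on $\ul\pi_0$.
Since $\psi^3$ preserves the unit, it is the identity on $\ul\pi_0$.
Thus $\psi^3 - 1$ lifts uniquely along $\beta$.
The second claim holds because $\pi_0$ and $\pi_1$ of $\Sigma^4 \kw_{(2)}$ vanish.
\end{proof}

\subsection{Quaternionic projective spaces}
We recall some results of Panin--Walter \cite{PW1,PW2,PW3}; for cellularity see also \cite{RSO}.
The variety $\HP^m$ stably has one cell $S^{4i,2i}$ for each $0 \le i \le m$, and carries a tautological symplectic bundle $U$ of rank $2$.
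If $R$ is a homotopy commutative ring spectrum and $b \in \tilde R^{4,2}(\HP^\infty)$ restricts to $\pm 1$ on $\HP^1 \simeq S^{4,2}$, then
\begin{equation} \label{eq:HP}
R^{**}(\HP^m) = R^{**}[b]/(b^{m+1}).
\end{equation}
For $R = \KO$, such a class is given on each $\HP^m$ by the difference of $U$ and the trivial symplectic plane.
Its image in $\KGL^{4,2}(\HP^m)$ is $\pm v^{-2}y$, where $y = [U] - 2 \in K_0(\HP^m)$.
Since $\Sigma^\infty \HP^\infty$ is $2$-connective, its image in $\KW$-cohomology lifts uniquely to $b \in \widetilde{\kw}{}^2(\HP^\infty)$.
So \eqref{eq:HP} applies compatibly to $\KO$, $\KGL$, $\KW$, $\kw$ and $\HW$.

\begin{lemma} \label{lem:psi-b}
If $k$ is algebraically closed, then $\psi^3(b) = b + \beta b^3$ in $\kw^*(\HP^m) = \F_2[\beta, b]/(b^{m+1})$.
\end{lemma}
\begin{proof}
As $U$ has rank $2$ and trivial determinant, $\psi^3[U] = [U]^3 - 3[U]$ in $K_0$.
Therefore
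\[ \psi^3(v^{-2}y) = v^{-2}\left(y + \tfrac{2}{3} y^2 + \tfrac{1}{9} y^3\right). \]
Write $\psi^3(b) = \sum_i c_i b^i$ in $\KO[1/3]$-cohomology.
For $i = 2j+1$ we have $c_i = a_j \beta^j$ with $a_j \in \GW(k)[1/3] = \Z[1/3]$.
Comparing with the displayed formula by (A2), we find $a_0 = 1$, $a_1 = 1/9$, and $a_j = 0$ for $j > 1$ and $2j+1 \le m$.
For even $i$, the coefficient $c_i$ maps to $\KW^{2-2i} = 0$.
This proves the formula in $\KW^*(\HP^m)$, which contains $\kw^*(\HP^m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We work in $\kw^*(\HP^{2n+1})$, where $\beta$ is not a zero divisor and $\psi^3(\beta) = \beta$.
Thus $\varphi = (\psi^3 - 1)/\beta$ is $\beta$-linear, and by Lemma \ref{lem:psi-b}
\[ \varphi(b^i) = b^i\,\frac{(1 + \beta b^2)^i - 1}{\beta} \equiv i\, b^{i+2} \pmod \beta. \]
Starting from $i = 1$ only odd exponents occur, so $\varphi^n(b) \equiv b^{2n+1} \pmod \beta$.
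In other words the composite
\[ \Sigma^{-2}\Sigma^\infty_+ \HP^{2n+1} \xrightarrow{b} \kw \xrightarrow{\varphi^n} \Sigma^{4n}\kw \to \Sigma^{4n}\HW \]
is the class $b^{2n+1}$, which is nonzero by \eqref{eq:HP}.
By Lemma \ref{lem:cellular}(3) it induces a nonzero map on $h_{4n}$.
Hence so does $\varphi^n$.
\end{proof}

\section{Cell structures} \label{sec:cells}

\subsection{Summary}
We say that $E$ has \emph{free homology of finite type} if there is an equivalence of $H$-modules
\begin{equation} \label{eq:free}
H \wedge E \simeq \bigvee_\alpha H \wedge S^{n_\alpha} \wedge \Gmp{q_\alpha},
\end{equation}
with $n_\alpha, q_\alpha \ge 0$ and only finitely many $\alpha$ of each degree $n_\alpha$.

\begin{theorem} \label{thm:cells}
Let $k$ be perfect with $\vcd_2(k) < \infty$.
Suppose that $E \in \SH(k)$ is very effective and has free homology of finite type.
\begin{enumerate}
\item The spectrum $E/2$ is cellular.
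\item If $k$ is algebraically closed, then $\dim h_n(E) \le \dim Q^n(E)$ for all $n$.
\end{enumerate}
\end{theorem}

Throughout this section $k$ is as in the theorem.

\subsection{Detecting connectivity}
We need Levine's description of the slice filtration on the lowest homotopy group \cite{Lev}, in the following form.
Let $F$ be an infinite perfect field, let $X \in \SH(F)$ be connective, and let $f_m X \to X$ be its $m$-effective cover, where $m \ge 1$.
Then the image of $\pi_0(f_m X) \to \pi_0(X)$ is generated by the transfers
\begin{equation} \label{eq:levine}
\tr_{L/F}([u_1] \cdots [u_m]\, x), \qquad L/F \text{ finite}, \quad u_i \in L^\times, \quad x \in \ul\pi_0(X)_{-m}(L).
\end{equation}

\begin{lemma}[Bachmann, Bondarko] \label{lem:connectivity}
Let $X \in \SH(k)$ be effective, bounded below, and annihilated by $2^r$ for some $r$.
If $H \wedge X$ is $n$-connective, then so is $X$.
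\end{lemma}
\begin{proof}
By shifting and induction, it is enough to show that if $X$ is connective and $\ul\pi_0(H \wedge X)_* = 0$, then $M_* := \ul\pi_0(X)_*$ vanishes.
By \eqref{eq:hurewicz} we have $M = 2M + \eta M$.
Since $2^r M = 0$, it follows that $M = \eta M$.

Let $K/k$ be finitely generated and let $F$ be the perfect closure of $K(t)$.
The map $M_j(K) \to M_j(K(t))$ is injective by homotopy invariance and unramifiedness.
Also $M_j(K(t)) \simeq M_j(F)$, because the exponential characteristic is invertible on $X$ \cite{EK}.
It thus suffices to show that $M_j(F) = 0$.

Take $m > \max(j, 0)$.
The spectrum $X_F \wedge \Gmp{m}$ is connective and $m$-effective, so $M_m(F)$ is generated by the elements \eqref{eq:levine} with $x \in M_0(L)$.
Hence $M_j(F) = \eta^{m-j} M_m(F)$ is generated by the elements
\[ \tr_{L/F}(\eta^{m-j}[u_1] \cdots [u_m]\, x). \]
As $\eta[u] = \langle u \rangle - 1 \in \I(L)$, the coefficient of $x$ lies in $\I(L)^{m - \max(j,0)} K^{MW}_j(L)$.
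Since $\vcd_2(F) < \infty$, Lemma \ref{lem:witt} shows that for large $m$, independent of $L$, this coefficient is divisible by $2^r$.
So all the generators vanish.
\end{proof}

\subsection{Attaching cells}
Let $E$ be as in Theorem \ref{thm:cells}, and fix a decomposition \eqref{eq:free}.
Put
\[ S_n = \Big( \bigvee_{n_\alpha = n} S^n \wedge \Gmp{q_\alpha} \Big)^\wedge_2. \]
For any $X$, the map $X \to X^\wedge_2$ is an equivalence modulo $2$, and so also after smashing with $H$.

\begin{lemma} \label{lem:tower}
There are $2$-complete spectra $E^\wedge_2 = E_0, E_1, E_2, \dots$ and cofiber sequences
\[ S_n \to E_n \to E_{n+1} \]
with the following properties.
\begin{enumerate}
\item The module $H \wedge E_n$ is the quotient of \eqref{eq:free} by the summands of degree $< n$, and $H \wedge S_n \to H \wedge E_n$ is the inclusion of the summands of degree $n$.
\item The spectrum $E_n/2$ is $n$-connective.
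\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $E_n$ has been constructed, with $H \wedge E_n$ as in (1).
The spectrum $E_n/2$ is built from $E/2$ and $S_0/2, \dots, S_{n-1}/2$, so it is effective and bounded below.
Like any cofiber of $2$, it is annihilated by $4$.
Lemma \ref{lem:connectivity} therefore gives (2).

The spectrum $\map(\Gmp{q}, E_n)$ is $2$-complete and its reduction modulo $2$ is $n$-connective, so it is $n$-connective.
In particular $\pi_{n-1}(E_n)_* = 0$.
Consider the commutative square
\[
\begin{array}{ccc}
\pi_n(E_n)_* & \longrightarrow & \pi_n(E_n/2)_* \\
\downarrow & & \downarrow \\
\pi_n(H \wedge E_n)_* & \longrightarrow & \pi_n(H \wedge E_n/2)_*.
\end{array}
\]
The top map is surjective by the vanishing just proved, and the right map is surjective by \eqref{eq:hurewicz}.
The bottom map is injective since $2 = 0$ on $H$.
Hence the left map is surjective.
Lift the basis elements of degree $n$ along it.
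Because $E_n$ is $2$-complete, the lifts define a map $S_n \to E_n$, and we let $E_{n+1}$ be its cofiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}(1)]
The fiber of $E/2 \to E_n/2$ is an iterated extension of the cellular spectra $S_0/2, \dots, S_{n-1}/2$.
By Lemma \ref{lem:tower}(2) the colimit of the $E_n/2$ is zero, so $E/2$ is the colimit of these fibers.
\end{proof}

\subsection{The cellular complex}
\begin{proof}[Proof of Theorem \ref{thm:cells}(2)]
Since $2 = 0$ in $\W(k)$, the theory $h_*$ does not distinguish $X$ from $X^\wedge_2$, and $h_*(X)$ is a summand of $h_*(X/2)$.
So $h_i(E_n) = 0$ for $i < n$, and $h_*(S_n)$ is concentrated in degree $n$.
There it is the finite-dimensional vector space $V_n$ with basis $\{\alpha \mid n_\alpha = n\}$.
Exactly as for CW complexes, the long exact sequences identify $h_*(E)$ with the homology of $(V_*, d)$, where $d: V_{n+1} \to V_n$ is induced by
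\[ \partial: S_{n+1} \to E_{n+1} \to \Sigma S_n. \]

The map $\partial$ is a finite matrix.
Its entry $a$ from a cell $\alpha$ to a cell $\gamma$ lies in $\pi_0(\1^\wedge_2)_{-m}$, where $m = q_\alpha - q_\gamma$.
As $\1$ is connective, this group is $\mathrm{Ext}(\Z/2^\infty, K^{MW}_{-m}(k))$.
For algebraically closed $k$, the group $K^{MW}_{-m}(k)$ is $2$-divisible if $m < 0$, is $\Z$ if $m = 0$, and is $\F_2\{\eta^m\}$ if $m > 0$.
Thus
\[
\pi_0(\1^\wedge_2)_{-m} = \begin{cases} 0 & m < 0 \\ \Z_2 & m = 0 \\ \F_2\{\eta^m\} & m > 0. \end{cases}
\]
If $m = 0$, then $a$ is even, because $H \wedge \partial = 0$ by Lemma \ref{lem:tower}(1).
Such entries do not contribute to $d$.
Since $\eta$ is invertible on $\HW$, we obtain
\[ d = d_1 + d_2 + \cdots, \]
where $d_m$ lowers weight by $m$ and its matrix records the entries equal to $\eta^m$.

The vector space $\bar H(E)$ has a basis $\{\alpha^*\}$ dual to the cells.
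We claim that $d_1$ is the transpose of $\Sq^2$.
Let $\gamma$ have degree $n$ and let $\alpha$ have degree $n+1$, with $q_\alpha = q_\gamma + 1$.
By naturality and Lemma \ref{lem:tower}(1), the coefficient of $\alpha^*$ in $\Sq^2 \gamma^*$ can be computed in $E_n$, and then in the fiber of $E_n \to E_{n+2}$.
This fiber is the cone of $\Sigma^{-1}\partial$.
Discarding all top cells other than $\alpha$, and then collapsing all bottom cells other than $\gamma$, we reduce to the cone of the single entry $a \in \{0, \eta\}$.
On the cone of $0$ the coefficient vanishes.
On the cone of $\eta$, which is $\Sigma^{-2,-1}\Sigma^\infty \mathbb P^2$, it is $1$, since $\Sq^2$ squares the hyperplane class.
This proves the claim.

Finally, $\operatorname{rank} d \ge \operatorname{rank} d_1$ on each $V_n$.
Indeed, if $x_1, \dots, x_s \in V_n$ are homogeneous in weight, the top weight part of a nontrivial linear relation among the $dx_i$ is a nontrivial relation among the $d_1 x_i$.
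Consequently
\[ \dim h_n(E) = \dim H_n(V_*, d) \le \dim H_n(V_*, d_1) = \dim Q^n(E). \qedhere \]
\end{proof}

\section{The homology of $\ko$ and $\kw$} \label{sec:homology}

\subsection{Summary}
\begin{theorem} \label{thm:homology}
Let $k$ be perfect with $\vcd_2(k) < \infty$.
\begin{enumerate}
\item The spectrum $\kw/2$ is cellular.
\item If $k$ is algebraically closed, then $h_n(\kw) = \F_2$ for $n = 0, 4, 8, \dots$, and $h_n(\kw) = 0$ otherwise.
Moreover $\varphi: h_n(\kw) \to h_{n-4}(\kw)$ is an isomorphism for $n \ne 0$.
\end{enumerate}
\end{theorem}

\subsection{Freeness}
Put
\[ B = \F_2[\xi_1^2, \xi_2, \xi_3, \dots] \otimes \Lambda(\tau_2, \tau_3, \dots) \subset A^\vee. \]

\begin{lemma} \label{lem:free}
Over a perfect field, $\ko$ has free homology of finite type, with the same number of generators in each degree and weight as $B$ has monomials.
The map $\ko \to H$ given by \eqref{eq:cofibers} is surjective on $H^{**}$.
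\end{lemma}
\begin{proof}
The maps $\eta$, $v$ and $2$ in \eqref{eq:cofibers} become null maps of $H$-modules after smashing with $H$.
This is clear for $\eta$ and $2$.
For $v$ we use a standard argument, also employed in \cite[\S6]{BH}.
The ring spectrum $H \wedge \kgl$ has two orientations, so over its homotopy ring the formal group law $x + y \pm vxy$ is isomorphic to the additive one.
As $2 = 0$, its $2$-series $vx^2$ must vanish, whence $v = 0$ in this ring.

The three sequences thus split after smashing with $H$.
So $H \wedge \ko \to H \wedge H$ is a split injection of $H$-modules, which gives the last claim, and
\begin{equation} \label{eq:splitting}
H \wedge H \simeq H \wedge \ko \wedge (\1 \vee S^{2,1}) \wedge (\1 \vee S^{3,1}) \wedge (\1 \vee S^{1,0}).
\end{equation}

Grade $\pi_i(-)_j$ by $i + j$.
The ring $\pi_*(H)_*$ is then non-negatively graded, with $\F_2$ in grading $0$, and $\pi_*(H \wedge H)_*$ is a non-negatively graded free module over it.
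Its summand $\pi_*(H \wedge \ko)_*$ is projective and bounded below, hence free, by the graded Nakayama lemma.
A bihomogeneous basis defines a map from a free $H$-module to $H \wedge \ko$.
This map is an equivalence, since it is an isomorphism on homotopy groups and both sides are cellular $H$-modules.

The spheres $S^{2,1}$, $S^{3,1}$ and $S^{1,0}$ have the degrees and weights of $\xi_1$, $\tau_1$ and $\tau_0$.
The count of generators follows by taking Poincar\'e series in \eqref{eq:splitting}.
\end{proof}

\subsection{The action of $\Sq^2$} \label{subsec:sq2}
\begin{lemma} \label{lem:sq2}
Let $k$ be algebraically closed.
Then $Q^n(\ko)$ has dimension $1$ for $n = 0, 4, 8, \dots$, and vanishes otherwise.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:free}, the $A$-linear map $A \to \bar H(\ko)$ is surjective.
Its target vanishes in degree $1$, because $B$ does.
So we obtain a surjection
\begin{equation} \label{eq:surjection}
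A/(A\,\Sq^1 + A\,\Sq^2) \to \bar H(\ko).
\end{equation}
The antipode fixes $\Sq^1$ and $\Sq^2$.
It therefore identifies the source, with $\Sq^2$ acting on the left, with $A/(\Sq^1 A + \Sq^2 A)$, with $\Sq^2$ acting on the right.

Left and right multiplication by a primitive element of $A$ dualize to derivations of $A^\vee$, which we read off from \eqref{eq:coproduct}.
Left multiplication by $\Sq^1$ and $\Sq^2$ give
\[ \frac{\partial}{\partial \tau_0} \quad\text{and}\quad \frac{\partial}{\partial \xi_1} + \tau_0 \frac{\partial}{\partial \tau_1}, \]
whose common kernel is $B$.
Right multiplication by $\Sq^2$ gives the derivation $\delta$ with
\[ \delta \xi_{i+1} = \xi_i^2, \qquad \delta \tau_i = 0. \]
Thus the source of \eqref{eq:surjection} is dual to $(B, \delta)$.
By the count in Lemma \ref{lem:free}, the surjection is an isomorphism.

As a complex,
\[ B = \Lambda(\tau_2, \tau_3, \dots) \otimes \bigotimes_{i \ge 1} \big( \F_2[\xi_i^2] \otimes \F_2\{1, \xi_{i+1}\} \big). \]
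Each bracketed factor is a Koszul complex with homology $\F_2\{1\}$.
So the homology of $B$ is $\Lambda(\tau_2, \tau_3, \dots)$.
Since $\tau_i$ has degree $2^i$, this has one basis element in each non-negative degree divisible by $4$, and no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
By Lemma \ref{lem:free}, Theorem \ref{thm:cells} applies to $\ko$.
Hence $\kw/2 \simeq (\ko/2)[\eta^{-1}]$ is cellular.
If $k$ is algebraically closed, Lemma \ref{lem:sq2} shows that $h_n(\kw) = h_n(\ko)$ has dimension at most $1$ for $n = 0, 4, 8, \dots$, and is zero otherwise.
By Proposition \ref{prop:lower}, the composite
\[ h_{4n}(\kw) \xrightarrow{\varphi} h_{4n-4}(\kw) \xrightarrow{\varphi} \cdots \xrightarrow{\varphi} h_0(\kw) \]
is nonzero for every $n \ge 0$.
So all these spaces are one-dimensional, and all these maps are isomorphisms.
\end{proof}

\section{Main theorem} \label{sec:main}

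\begin{lemma} \label{lem:descent}
Let $k$ be perfect with $\vcd_2(k) < \infty$.
Let $X \in \SH(k)$ be cellular, $\eta$-periodic, bounded below, and annihilated by a power of $2$.
If $h_*(X_{\bar k}) = 0$, then $X = 0$.
\end{lemma}
\begin{proof}
The complex $\Gamma(X)$ is bounded below, and $\F_2 \otimes^{\mathbb L}_{\W(k)} \Gamma(X) = 0$ by Lemma \ref{lem:cellular}(2).
If $\Gamma(X)$ had a lowest nonzero homology group $P$, we would get $P = \I(k)P$.
This is impossible, since a power of $\I(k)$ annihilates $P$ by Lemma \ref{lem:witt}.
So $\Gamma(X) = 0$, and $\HW \wedge X = 0$ by Lemma \ref{lem:cellular}(1).
By \eqref{eq:hurewicz-W}, $X$ has no lowest nonzero homotopy sheaf, and hence $X = 0$.
\end{proof}

\begin{theorem} \label{thm:main}
Over any field $k$ of characteristic $\ne 2$, the map $u: \1[\eta^{-1}]_{(2)} \to \fib(\varphi)$ of Lemma \ref{lem:phi} is an equivalence.
\end{theorem}
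\begin{proof}
The spectra $\kw$ and $\HW$ and the operation $\psi^3$ are compatible with base change from the prime field.
So are $\varphi$ and $u$, by uniqueness.
We may therefore assume that $k$ is a prime field; in particular it is perfect and $\vcd_2(k) < \infty$.
Let $C$ be the cofiber of $u$.
It is $2$-local, so if $C/2 = 0$ then $C \simeq C \otimes \Q$.
Thus it suffices to show that $C \otimes \Q$ and $C/2$ vanish.

On homotopy sheaves, $\psi^3$ is linear over $\ul\W = \ul\pi_0 \1[\eta^{-1}]$.
By (A1) and (A3), the map $\varphi: \ul\W_{(2)}\beta^n \to \ul\W_{(2)}\beta^{n-1}$ is therefore multiplication by $9^n - 1$, for $n > 0$.
This is a rational isomorphism.
Hence $\fib(\varphi) \otimes \Q$ has a single homotopy sheaf, namely $\ul\W \otimes \Q$ in degree $0$, generated by the unit.
By \eqref{eq:ALP}, $C \otimes \Q = 0$.

Over $\bar k$, Theorem \ref{thm:homology}(2) shows that $h_*(\fib(\varphi))$ maps isomorphically onto $h_0(\kw) = \F_2$.
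By \eqref{eq:hurewicz-W} this group is generated by the unit.
So $u_{\bar k}$ is an isomorphism on $h_*$, and $h_*(C_{\bar k}/2) = 0$.
Over $k$, the spectrum $C/2$ is built from $\1[\eta^{-1}]/2$ and two shifts of $\kw/2$, so it is cellular by Theorem \ref{thm:homology}(1).
It is also $\eta$-periodic, bounded below and annihilated by $4$.
Lemma \ref{lem:descent} gives $C/2 = 0$.
\end{proof}

\begin{thebibliography}{HK\O17}

\bibitem[ALP17]{ALP} A.~Ananyevskiy, M.~Levine and I.~Panin, \emph{Witt sheaves and the $\eta$-inverted sphere spectrum}, J. Topol. 10 (2017).

\bibitem[AM17]{AM} M.~Andrews and H.~Miller, \emph{Inverting the Hopf map}, J. Topol. 10 (2017).

\bibitem[AR\O20]{ARO} A.~Ananyevskiy, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{On very effective hermitian $K$-theory}, Math. Z. 294 (2020). Numbering as in arXiv:1712.01349.

\bibitem[Bac18]{Bac18} T.~Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).

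\bibitem[Bac22]{Bac22} T.~Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, J. Topol. 15 (2022).

\bibitem[BH20]{BH} T.~Bachmann and M.~J.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem[Bon16]{Bon} M.~V.~Bondarko, \emph{On infinite effectivity of motivic spectra and the vanishing of their motives}, arXiv:1602.04477.

\bibitem[EK20]{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[FH20]{FH} J.~Fasel and O.~Haution, \emph{The stable Adams operations on Hermitian $K$-theory}, arXiv:2005.08871.

\bibitem[FY23]{FY} J.~Fasel and N.~Yang, \emph{On Tate Milnor--Witt motives}, arXiv:2307.03424.

\bibitem[GI15]{GI15} B.~Guillou and D.~Isaksen, \emph{The $\eta$-local motivic sphere}, J. Pure Appl. Algebra 219 (2015).

\bibitem[GI16]{GI16} B.~Guillou and D.~Isaksen, \emph{The $\eta$-inverted $\mathbb R$-motivic sphere}, Algebr. Geom. Topol. 16 (2016).

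\bibitem[HKO11]{HKO} P.~Hu, I.~Kriz and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011).

\bibitem[HK\O17]{HKOst} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem[Hor05]{Hor} J.~Hornbostel, \emph{$\mathbb A^1$-representability of hermitian $K$-theory and Witt groups}, Topology 44 (2005).

\bibitem[Hoy15]{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem[IS11]{IS} D.~Isaksen and A.~Shkembi, \emph{Motivic connective $K$-theories and the cohomology of $A(1)$}, J. K-Theory 7 (2011).

\bibitem[Lam05]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Lev11]{Lev} M.~Levine, \emph{The slice filtration and Grothendieck--Witt groups}, Pure Appl. Math. Q. 7 (2011); arXiv:1012.5630.

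\bibitem[Mor04]{Mor04} F.~Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004.

\bibitem[Mor05]{Mor05} F.~Morel, \emph{The stable $\mathbb A^1$-connectivity theorems}, $K$-Theory 35 (2005).

\bibitem[Mor12]{Mor12} F.~Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[MS20]{MS} F.~Morel and A.~Sawant, \emph{Cellular $\mathbb A^1$-homology and the motivic version of Matsumoto's theorem}, arXiv:2007.14770.

\bibitem[OR20]{OR} K.~Ormsby and O.~R\"ondigs, \emph{The homotopy groups of the $\eta$-periodic motivic sphere spectrum}, Pacific J. Math. 306 (2020).

\bibitem[PW10a]{PW1} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem[PW10b]{PW2} I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

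\bibitem[PW10c]{PW3} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra $\mathbf{MSL}$ and $\mathbf{MSp}$}, arXiv:1011.0651.

\bibitem[Rio10]{Riou} J.~Riou, \emph{Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).

\bibitem[RS\O16]{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Cellularity of hermitian $K$-theory and Witt-theory}, arXiv:1603.05139.

\bibitem[Voe03a]{Voe03a} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).

\bibitem[Voe03b]{Voe03b} V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\bibitem[Voe10]{Voe10} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010).

\bibitem[Wil18]{Wil} G.~M.~Wilson, \emph{The eta-inverted sphere over the rationals}, Algebr. Geom. Topol. 18 (2018).

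\bibitem[Zib11]{Zib} M.~Zibrowius, \emph{Witt groups of complex cellular varieties}, Doc. Math. 16 (2011).

\end{thebibliography}

\end{document}
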